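\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{KK}{The Kruskal--Katona Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\d{\partial}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title{Shadows of ordered graphs via compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressions are a standard tool for bounding the shadow of a set system. Here they are used to bound the shadow $\d\G$ of a family $\G$ of ordered graphs on $n$ vertices. Bollob\'as, Brightwell and Morris showed, by a detailed structural analysis, that $|\d\G| \ge |\G|$ whenever $|\G| < n$ and $n \ge 135$. We give a short, elementary proof of their theorem, which is valid for every $n$. It also shows that each hereditary property of ordered graphs has the same speed as some monotone property.
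\end{abstract}

\maketitle

\section{Introduction}

If one point is deleted, in all possible ways, from each member of a family of finite structures, how few structures can result? This is a discrete isoperimetric problem, in which the role of the boundary is played by the resulting family, called the \emph{shadow}. For sets the answer was found by Kruskal~\cite{Krus} and Katona~\cite{Kat}; we quote their theorem in its simplest form.

\begin{KK}
Let $1 \le k \le m$. A family of at least $\binom{m}{k}$ sets, each of size $k$, has at least $\binom{m}{k-1}$ sets in its shadow.
\end{KK}

Bollob\'as, Brightwell and Morris~\cite{BBrM} posed the same problem for \emph{ordered graphs}, that is, graphs with linearly ordered vertices, considered up to order-preserving isomorphism. Such a graph $G$ may be taken to have vertex set $[n] = \{1,\ldots,n\}$, and $G - v$ is then formed by deleting the vertex $v$ and lowering each larger label by one. A family $\G$ of ordered graphs on $[n]$ has shadow
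$$\d\G \; := \; \big\{ G - v \,:\, G \in \G, \; v \in [n] \big\}.$$
The main theorem of~\cite{BBrM} is the case $n \ge 135$ of the following statement, and our aim is to give it a simple proof.

\begin{thm}\label{shadow}
For every $n \in \N$, every family $\G$ of fewer than $n$ ordered graphs on $[n]$ satisfies $|\d\G| \ge |\G|$.
\end{thm}

Neither the hypothesis nor the conclusion can be improved (see Section~\ref{notasec}). That no lower bound on $n$ is needed was conjectured in~\cite{BBrM}, as the case $k = 1$ of Conjecture~1 there.

The proof in~\cite{BBrM}, which is the only earlier one we know of, sorts ordered graphs into types according to their homogeneous blocks. It combines an isoperimetric lemma in $\mathbb{Z}^d$, a case analysis of exceptional families, and estimates for the overlap of the shadows of two graphs. We use none of these. Instead we show that $\G$ may be assumed to be closed under deleting edges (Lemma~\ref{compress}), and then settle that case using the fact that a graph with $n$ vertices and at most $n-2$ edges is disconnected (Lemma~\ref{down}).

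The tool in the first step is the classical down-compression, which Alon~\cite{Alon} and Frankl~\cite{Frankl} used to reduce problems on traces of set systems to down-sets. The point we add is that, if the compressions are made in lexicographic order, then all $n$ vertex deletions lead to one and the same sequence of compressions on $[n-1]$. This has a well-known algebraic counterpart, described at the end of Section~\ref{compsec}. The edge count in the second step was suggested by Bondy's theorem on induced subsets~\cite{Bondy}. Compressions also have a precedent in this very problem: as noted in~\cite{BBrM}, the case of graphs with at most one edge follows from an inequality which Bollob\'as and Leader~\cite{BL} proved by compression.

The interest of Theorem~\ref{shadow} comes largely from enumeration. A class $\P$ of ordered graphs is a \emph{hereditary property} if it is closed under deleting vertices, and a \emph{monotone property} if it is also closed under deleting edges. Its \emph{speed} is the sequence $|\P_n|$, where $\P_n$ consists of its members on $[n]$. Balogh, Bollob\'as and Morris~\cite{BBMorder} proved that a hereditary property with $|\P_k| < k$ for some $k$ has eventually constant speed. The following refinement was obtained in~\cite{BBrM} for $k \ge 135$.

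\begin{cor}\label{hered}
If a hereditary property $\P$ of ordered graphs has $|\P_k| < k$ for some $k \in \N$, then $|\P_k| \ge |\P_{k+1}| \ge |\P_{k+2}| \ge \cdots$.
\end{cor}

Since our first step applies to families of any size, it has a consequence for all speeds.

\begin{cor}\label{mono}
For every hereditary property $\P$ of ordered graphs there is a monotone property $\Q$ of ordered graphs with $|\Q_n| = |\P_n|$ for all $n \in \N$.
\end{cor}

Section~\ref{notasec} recalls an extremal example and fixes notation. The two lemmas are proved in Sections~\ref{compsec} and~\ref{downsec}, and the theorem and its corollaries are deduced in Section~\ref{proofsec}; no outside result is needed for any of this. Section~\ref{qsec}, which plays no part in the proof, gives two applications of Corollary~\ref{mono} and an open problem.

\section{An extremal example, and notation}\label{notasec}

The following example comes from~\cite{BBMorder,BBrM}. Given $n \ge 2$ and $\ell \in [n]$, take the empty graph on $[n]$ together with the $\ell - 1$ graphs whose only edge is $i(i+1)$, where $1 \le i < \ell$. This family has $\ell$ members, and its shadow has $\min\{\ell,n-1\}$. So equality can hold in Theorem~\ref{shadow} for each size below $n$, and the inequality can fail for size $n$.

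Throughout, $K_n$ is the set of pairs from $[n]$, and an ordered graph on $[n]$ is identified with its edge set $G \subset K_n$. For $e \in K_n$ we abbreviate $G \setminus \{e\}$ to $G \setminus e$; this is $G$ itself if $e \notin G$. A family $\G$ is \emph{$e$-closed} if $G \setminus e \in \G$ for all $G \in \G$, and is a \emph{down-set} if it is $e$-closed for every $e \in K_n$. We put $\G - v = \{G - v : G \in \G\}$, so that $\d\G = \bigcup_v (\G - v)$.

In the \emph{lexicographic order} on $K_n$, pairs are compared by their smaller elements, with ties broken by their larger elements.

\section{A lemma on compressions}\label{compsec}

This section reduces the problem to down-sets. For a family $\G$ of ordered graphs on $[n]$ and a pair $e \in K_n$, the \emph{down-compression} of $\G$ at $e$ is
\begin{equation}\label{Cdef}
C_e(\G) \; := \; \big\{ G \setminus e \,:\, G \in \G \big\} \,\cup\, \big\{ G \in \G \,:\, G \setminus e \in \G \big\}.
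\end{equation}
In words, $e$ is deleted from each member of $\G$, unless the result is already in $\G$. We record the standard properties of this operation.

\begin{obs}\label{basic}
Let $\G$ and $\HH$ be families of ordered graphs on $[n]$, and let $e,f \in K_n$.
\begin{itemize}
\item[$(a)$] $|C_e(\G)| = |\G|$, and $C_e(\G)$ is $e$-closed.
\item[$(b)$] If $\G$ is $f$-closed, then so is $C_e(\G)$.
\item[$(c)$] If $\G \subset \HH$, then $C_e(\G) \subset C_e(\HH)$.
\end{itemize}
\end{obs}

\begin{proof}
Split the ordered graphs on $[n]$ into couples $\{G, G \cup \{e\}\}$ with $e \notin G$. If $\G$ contains both or neither of the graphs in a couple, then the same is true of $C_e(\G)$; if $\G$ contains exactly one, then $C_e(\G)$ contains just $G$. This gives~$(a)$. If $\G$ is $f$-closed then so is each of the two sets in~\eqref{Cdef}, because deletions of edges commute. This gives~$(b)$, and $(c)$ is immediate from~\eqref{Cdef}.
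\end{proof}

A single compression may enlarge the shadow, as it does when $\G = \{K_3\}$. We therefore compare shadows only after a full round of compressions.

\begin{defn}
Given a family $\G$ of ordered graphs on $[n]$, let $\G^*$ be the result of applying $C_e$ once for each $e \in K_n$, in lexicographic order.
\end{defn}

\begin{lemma}\label{compress}
Let $n \ge 2$, and let $\G$ be a family of ordered graphs on $[n]$. Then $\G^*$ is a down-set, $|\G^*| = |\G|$, and
$$\d(\G^*) \; \subset \; (\d\G)^*.$$
In particular, $|\d(\G^*)| \le |\d\G|$.
\end{lemma}

\begin{proof}
By Observation~\ref{basic}$(a)$ and~$(b)$, the operation $*$ preserves size and produces a down-set, so only the inclusion needs proof.

Fix $v \in [n]$. For a pair $e \in K_n$ not containing $v$, let $e' \in K_{n-1}$ be the pair that $e$ becomes when $v$ is deleted. For any family $\HH$ of ordered graphs on $[n]$, we have
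\begin{equation}\label{step}
C_e(\HH) - v \; \subset \;
\begin{cases}
\HH - v & \text{if } v \in e,\\
C_{e'}(\HH - v) & \text{if } v \notin e.
\end{cases}
\end{equation}
Indeed, if $v \in e$ then $(G \setminus e) - v = G - v$ for every $G$. If $v \notin e$ then $(G \setminus e) - v = (G - v) \setminus e'$, so deleting $v$ maps each of the two sets which define $C_e(\HH)$ into the corresponding set for $C_{e'}(\HH - v)$.

Now list $K_n$ in lexicographic order as $e_1,\ldots,e_N$. Starting from $\G_0 = \G$ and $\HH_0 = \d\G$, set
$$\G_i = C_{e_i}(\G_{i-1}) \qquad \text{and} \qquad \HH_i =
\begin{cases}
\HH_{i-1} & \text{if } v \in e_i,\\
C_{e_i'}(\HH_{i-1}) & \text{if } v \notin e_i.
\end{cases}$$
Then $\G_0 - v \subset \HH_0$, and so $\G_i - v \subset \HH_i$ for all $i$, by induction using~\eqref{step} and Observation~\ref{basic}$(c)$. The relabelling of $[n] \setminus \{v\}$ is increasing, so the pairs $e_i'$ run through $K_{n-1}$, once each, in lexicographic order. Hence $\HH_N = (\d\G)^*$, whichever vertex $v$ was chosen. Thus $\G^* - v \subset (\d\G)^*$ for every $v \in [n]$, which is the desired inclusion.
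\end{proof}

Although we do not need this, $\G^*$ has other known descriptions. With the coordinates suitably ordered, it is the family of sets order-shattered by $\G$, in the sense of Anstee, R\'onyai and Sali~\cite{ARS}, and it indexes the lexicographic standard monomials of the ideal of polynomials vanishing on $\G$; see~\cite{Mesz,SY}. In that language, Lemma~\ref{compress} is an instance of the principle that increasing maps of the indices commute with taking leading terms, which underlies the theory of equivariant Gr\"obner bases~\cite{HS,LS}.

\section{Shadows of down-sets}\label{downsec}

For a small down-set, we shall find two consecutive vertices such that merging them maps the family injectively into its shadow.

\begin{lemma}\label{down}
If $\G$ is a down-set of ordered graphs on $[n]$ with $1 \le |\G| < n$, then $|\d\G| \ge |\G|$.
\end{lemma}

\begin{proof}
Form a graph $\Gamma$ on $[n]$ as follows.
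\begin{itemize}
\item For each member of $\G$ with exactly one edge, put that edge in $\Gamma$.
\item For each member of $\G$ consisting of two disjoint edges, put in $\Gamma$ one pair which meets both of them.
\end{itemize}
The empty graph belongs to $\G$ and contributes nothing, so $\Gamma$ has at most $|\G| - 1 \le n - 2$ edges. Hence $\Gamma$ is disconnected, and some two consecutive vertices $j$ and $j+1$ lie in different components. Let $\pi : [n] \to [n-1]$ be the map which merges them: $\pi(i) = i$ for $i \le j$, and $\pi(i) = i - 1$ for $i > j$.

Let $G \in \G$. Since $\G$ is a down-set, every edge of $G$ is an edge of $\Gamma$. Moreover, any two edges of $G$ lie in the same component of $\Gamma$: either they meet, or they form a member of $\G$ of the second kind above. So at least one of $j$ and $j+1$ is isolated in $G$. Deleting that vertex relabels the others by $\pi$, and therefore
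$$\pi(G) \; := \; \big\{ \pi(e) \,:\, e \in G \big\} \; \in \; \d\G.$$

Two distinct edges of $\Gamma$ with the same image under $\pi$ would have the form $uj$ and $u(j+1)$, and would place $j$ and $j+1$ in the same component. So $\pi$ is injective on the edges of $\Gamma$. As the members of $\G$ are sets of such edges, the $|\G|$ graphs $\pi(G)$ are distinct.
\end{proof}

\section{Proof of Theorem~\ref{shadow}}\label{proofsec}

It remains only to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{shadow}]
We may assume that $1 \le |\G| < n$. By Lemma~\ref{compress}, and by Lemma~\ref{down} applied to the down-set $\G^*$,
\[ |\d\G| \; \ge \; |\d(\G^*)| \; \ge \; |\G^*| \; = \; |\G|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hered}]
Theorem~\ref{shadow}, applied to a subfamily of $\P_{k+1}$ of size $\min\{|\P_{k+1}|,k\}$, gives $|\P_k| \ge \min\{|\P_{k+1}|,k\}$. Since $|\P_k| < k$, this forces $|\P_{k+1}| \le |\P_k| < k+1$, and the argument can be repeated.
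\end{proof}

\begin{proof}[Proof of Corollary~\ref{mono}]
Put $\Q_n = (\P_n)^*$, which is a down-set of size $|\P_n|$. For $n \ge 2$, Lemma~\ref{compress} and Observation~\ref{basic}$(c)$ give $\d\Q_n \subset (\d\P_n)^* \subset (\P_{n-1})^* = \Q_{n-1}$. Hence $\Q = \bigcup_n \Q_n$ is monotone.
\end{proof}

\section{Higher speeds, and an open problem}\label{qsec}

By Corollary~\ref{mono}, any restriction on the speeds of monotone properties of ordered graphs holds for hereditary properties too. For example, Theorem~4 of Balogh, Bollob\'as and Morris~\cite{BBMparts}, which rests on work of Klazar~\cite{Klaz} and of Marcus and Tardos~\cite{MT}, shows that a monotone property $\P$ either has $|\P_n| \le c^n$ for some $c$ and all $n$, or has
$$|\P_n| \; \ge \; \sum_{k=0}^{\lfloor n/2 \rfloor} \binom{n}{2k} k!$$
for all $n$. The same dichotomy therefore holds for hereditary properties. This was Conjecture~2 of~\cite{BBMparts}, and was first proved by Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e and Toru\'nczyk~\cite{TW4} by means of twin-width. Their method also identifies the minimal properties of superexponential speed, which ours does not.

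As a second application we prove Conjecture~2 of~\cite{BBrM}, which asserts the following bound for properties of speed $\Theta(n^k)$. As observed there, the bound is attained by the matchings with at most $k$ edges, all of the form $i(i+1)$. We take $\binom{a}{b} = 0$ whenever $a < b$.

\begin{thm}\label{poly}
Let $k \in \N$. If the speed of a hereditary property $\P$ of ordered graphs is not $O(n^{k-1})$, then $|\P_n| \ge \sum_{i=0}^k \binom{n-i}{i}$ for all $n \in \N$.
\end{thm}

\begin{proof}
By Corollary~\ref{mono} we may assume that $\P$ is monotone. Fix $n$, and put $M = (2k+1)n$. Call a set of non-isolated vertices of $G \in \P_N$ \emph{spread} if its elements differ by more than $M$ from each other, from $0$ and from $N+1$. Every non-isolated vertex is within $M$ of $0$, of $N+1$, or of an element of a given maximal spread set. So if no member of $\P$ had a spread set of size $k$, we would have $|\P_N| = O(N^{k-1})$. Hence some $G \in \P$ has a spread set $v_1 < \cdots < v_k$.

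Choosing one edge at each $v_i$ and deleting all other edges, we may assume that $G$ has at most $2k$ non-isolated vertices. Any $M$ consecutive vertices then include $n$ consecutive isolated ones, so there are intervals
$$I_0 < v_1 < I_1 < \cdots < v_k < I_k,$$
each consisting of $n$ isolated vertices. For $i \in [k]$, let $V_i$ be the set of vertices between $I_{i-1}$ and $I_i$. Choose edges $f_1,\ldots,f_t$ of $G$ in turn, each meeting some $V_i$ which no earlier edge meets, until every $V_i$ is met. Let $r(s)$ be the number of sets $V_i$ met by $f_1,\ldots,f_s$. Then $r(0) = 0$, $r(t) = k$, and each increment of $r$ is $1$ or $2$.

Fix $s \in [t]$, write $r = r(s)$, and consider the spanning subgraph of $G$ with edges $f_1,\ldots,f_s$. Its $p \le 2s$ non-isolated vertices cut the other vertices into gaps, and $I_0,\ldots,I_k$ lie in $r+1$ different gaps. Keep the $p$ non-isolated vertices, and a total of $n-p$ vertices from these $r+1$ gaps. Different distributions among the gaps give different ordered graphs, so $\P_n$ has at least
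$$\binom{n-p+r}{r} \; \ge \; \binom{n-2s+r}{r}$$
members with exactly $s$ edges. (Both sides vanish if $p > n$.) If $r(s-1) = r-1$, then $s \le r$, and this number is at least $\binom{n-r}{r}$. If $r(s-1) = r-2$, then $s \le r-1$, and it is at least
$$\binom{n-r+2}{r} \; \ge \; \binom{n-r}{r} + \binom{n-r+1}{r-1}.$$
In both cases it is at least the sum of $\binom{n-i}{i}$ over $r(s-1) < i \le r(s)$. Summing over $s \in [t]$, and counting the empty graph for $i = 0$, gives the result.
\end{proof}

Conjecture~1 (for $k \ge 2$) and Question~1 of~\cite{BBrM} propose lower bounds on $|\d\G|$ for larger families, of linear and quadratic size respectively. We have not settled these, but Lemma~\ref{compress} reduces both to instances of the following problem.

\begin{qu}
Given $m > n$, how small can the shadow of a down-set of $m$ ordered graphs on $[n]$ be?
\end{qu}

\end{document}
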